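\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bO}{\boldsymbol{0}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
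\DeclareMathOperator{\maxroot}{maxroot}
\DeclareMathOperator{\minroot}{minroot}

\title{Rounding at a Single Point: A Short Proof of the\\ Error Bound for Generalized CUR Matrix Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai, Xu and Xu bounded the spectral norm error of generalized CUR approximation by the largest root of an expected polynomial. To deal with singular submatrices, they developed a theory of interlacing families whose members have different degrees. This paper gives a short, self-contained proof of their theorem that uses no interlacing. We apply the method of conditional expectations to one number, the value of the expected polynomial at a point beyond its roots. A connectedness argument then shows both that the selected submatrix is invertible and that the error bound holds. The proof yields a deterministic algorithm that needs no assumption on the minors of the input. We also derive their explicit bounds for classical CUR decompositions and for row subset selection from two coefficients of the expected polynomial.
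\end{abstract}

\section{Introduction}

Marcus, Spielman and Srivastava \cite{MSS1,MSS2} showed that, in a suitably interlacing family of polynomials, some member has its largest root bounded by that of the sum. Cai, Xu and Xu applied this principle to column and row selection \cite{CXX1,CXX2}, and then to CUR decompositions \cite{CXX}.

The CUR problem has an additional difficulty. The selected square submatrix must be invertible, while the singular submatrices also contribute to the sum, with polynomials of lower degree. The generalized interlacing families of \cite{CXX} were designed to overcome this. We replace them by an elementary fact: a nonzero limit of degree-$d$ polynomials with uniformly bounded roots still has degree $d$.

\subsection{CUR matrix decompositions}

Let $[n]=\{1,\dots,n\}$. The submatrix of $\bU$ with rows in $S$ and columns in $W$ is written $\bU_{S,W}$, and a colon stands for a full index set. Throughout the paper we fix
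\[
\bA\in\R^{n\times d},\qquad \bC\in\R^{n\times d_C},\qquad
\bU\in\R^{n_R\times d_C},\qquad \bR\in\R^{n_R\times d}
\]
and an integer $k$ with $1\le k\le\rank\bU$. A \emph{$k$-pair} $(S,W)$ consists of subsets $S\subset[n_R]$ and $W\subset[d_C]$ with $|S|=|W|=k$.

\begin{problem}[Generalized CUR problem with invertible core]
Find a $k$-pair $(S,W)$ for which $\bU_{S,W}$ is invertible and the residual
\[
\bE_{S,W}:=\bA-\bC_{:,W}(\bU_{S,W})^{-1}\bR_{S,:}
\]
has small spectral norm.
\end{problem}

The case $\bC=\bU=\bR=\bA$ is the classical CUR problem. The case $\bU=\bC\in\R^{n\times k}$, $\bR=\bA$ is the row subset selection problem.

\subsection{Our contributions}

The bound is stated in terms of the following polynomials.

\begin{definition}[{\cite[Definition 1.1]{CXX}}]
For arbitrary subsets $S\subset[n_R]$ and $W\subset[d_C]$, let
\[
\bM^{S,W}(x):=
\begin{pmatrix}
\bI_n&\bO&\bC_{:,W}&\bA\\
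\bO&\bO&\bU_{S,W}&\bR_{S,:}\\
(\bC_{:,W})^T&(\bU_{S,W})^T&\bO&\bO\\
\bA^T&(\bR_{S,:})^T&\bO&-x\bI_d
\end{pmatrix}.
\]
For a $k$-pair, put $p_{S,W}(x):=(-1)^{d-k}\det\bM^{S,W}(x)$. The expected polynomial $P_k(x)$ is the sum of $p_{S,W}(x)$ over all $k$-pairs, including those with $\bU_{S,W}$ singular.
\end{definition}

\subsubsection{Generalized CUR matrix decompositions}

Our main contribution is a new proof of the main theorem of \cite{CXX}.

\begin{theorem}[{\cite[Theorem 1.1]{CXX}}]\label{thm:main}
The polynomial $P_k$ has degree $d$ and only real roots. There is a $k$-pair $(\widehat S,\widehat W)$ such that $\bU_{\widehat S,\widehat W}$ is invertible and
\[
\minroot p_{\widehat S,\widehat W}(x)\ge\minroot P_k(x).
\]
For this pair,
\[
\|\bA-\bC_{:,\widehat W}(\bU_{\widehat S,\widehat W})^{-1}\bR_{\widehat S,:}\|_2^2
\le\rho:=\maxroot P_k(-x).
\]
\end{theorem}

The idea is as follows. Select each row and column index $i$ independently with probability $w_i$, and let $F_w$ be the expectation of $p_{S,W}$, counting $0$ when $(S,W)$ is not a $k$-pair. If every $w_i=\frac12$, then $F_w$ is a multiple of $P_k$. Fix $\theta>\rho$ and slide the probabilities to $0$ or $1$, one at a time, without decreasing $(-1)^dF_w(-\theta)$. The roots of $F_w$ are real and nonpositive, and they cannot cross $-\theta$. So all $d$ of them remain in $(-\theta,0]$ until the end, when $F_w$ has become a single $p_{S,W}$.

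This procedure can be carried out in polynomial time.

\begin{corollary}\label{cor:alg}
Let $m=n_R+d_C$. Given $\theta>\rho$, a deterministic algorithm finds a $k$-pair with $\bU_{S,W}$ invertible and $\|\bE_{S,W}\|_2^2\le\theta$ in $O(m\,n_R\,d_C\,(n+d+m)^3)$ arithmetic operations.
\end{corollary}

\subsubsection{Classical CUR matrix decompositions and row subset selection}

For completeness, we also give short proofs of the two explicit error bounds of \cite{CXX}. The last expressions in \eqref{eq:classical2} and \eqref{eq:row} are the bounds of its Theorems 1.2 and 1.4.

\begin{corollary}\label{cor:classical}
Let $\bC=\bU=\bR=\bA$, let $\lambda_1\ge\dots\ge\lambda_t$ be the positive eigenvalues of $\bA^T\bA$, and let $k<t$. Then
\begin{equation}\label{eq:classical1}
\rho\le\frac{(k+1)^2(t-k)}{\lambda_1^{-1}+\dots+\lambda_{k+1}^{-1}}.
\end{equation}
If moreover $1\ge\lambda_1>\lambda_k$, and
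$\alpha_k:=\big(\lambda_{k+1}^{-1}-\frac1k\sum_{i=1}^k\lambda_i^{-1}\big)\big/\big(\lambda_{k+1}^{-1}-1\big)$, then
\begin{equation}\label{eq:classical2}
\rho\le\frac{(k+1)(t-k)}{1-\alpha_k}\,\lambda_{k+1}
\le\frac{(t-k+1)t}{(1-\sqrt{\alpha_k})^2}\,\lambda_{k+1}.
\end{equation}
\end{corollary}

\begin{corollary}\label{cor:row}
Let $\bC\in\R^{n\times k}$ have rank $k$, and put $\bB=\bA-\bC\bC^\dagger\bA$ and $r=\rank\bB$. For some $k$-subset $S\subset[n]$, the matrix $\bC_{S,:}$ is invertible and
\begin{equation}\label{eq:row}
\|\bA-\bC(\bC_{S,:})^{-1}\bA_{S,:}\|_2^2\le\|\bB\|_2^2+k\|\bB\|_F^2\le(1+kr)\|\bB\|_2^2.
\end{equation}
\end{corollary}

\subsection{Comparison with previous work}

\subsubsection{Generalized interlacing families}

The only earlier proof of Theorem \ref{thm:main} known to us is that of \cite{CXX}. We keep two of its ideas and prove what we need of both in Section \ref{sec:expected}. One is the Schur complement formula for $p_{S,W}$. The other is to obtain real-rootedness from a stable determinant, as in \cite{BB,MSS2}.

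The rest of that proof has four parts:
\begin{enumerate}
\item[(i)] the exact degree and leading sign of $p_{S,W}$ for singular $\bU_{S,W}$ \cite[Proposition 4.1(iii)]{CXX};
\item[(ii)] formulas for partial sums of the $p_{S,W}$, using multivariate flip operators \cite[Lemmas 5.1 and 5.2]{CXX};
\item[(iii)] common interlacings on a tree of depth $2k$, obtained from a theorem of Chudnovsky and Seymour \cite{CS} in \cite[Lemmas 5.3 and 5.4]{CXX};
\item[(iv)] an extension of the Marcus--Spielman--Srivastava selection theorem to unequal degrees \cite[Lemma 3.3 and Theorem 3.2]{CXX}.
\end{enumerate}
None of these is needed here. Their place is taken by Lemma \ref{lem:path} and the rounding described above. Beyond linear algebra, we quote only the continuity of roots and the theorems of Hurwitz and Gauss--Lucas.

A polynomial-time implementation for general matrices is left open in \cite[Remark 5.1]{CXX}. Corollary \ref{cor:alg} provides one, with a different selection rule. It does not match the running time of \cite[Theorem 1.3]{CXX}, which treats the classical problem when all minors of order at most $k$ are nonzero.

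\subsubsection{Related techniques}

Following real roots along a segment of polynomials is a classical idea in the study of common interlacing; see Fell \cite{Fell} and the exposition of Timotin \cite[Section 4]{Tim}. Our additional observation is that, for polynomials with nonnegative coefficients, nonvanishing at one point beyond the roots also preserves the degree. The method of conditional expectations is standard. It was used for subset selection in the Frobenius norm in \cite{DR,CK}.

The count of minors in Section \ref{sec:explicit} is the volume sampling computation of Zamarashkin and Osinsky \cite{ZO}; see also \cite{dHH}. The first inequality in \eqref{eq:row} is, up to transposition, contained in Osinsky's proof of \cite[Theorem 1]{Osi}.

\section{Preliminaries}

\subsection{Linear algebra}

We use two determinant identities. If $\bN_{22}$ is invertible, then
\begin{equation}\label{eq:schur}
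\det\begin{pmatrix}\bN_{11}&\bN_{12}\\ \bN_{21}&\bN_{22}\end{pmatrix}
=\det\bN_{22}\cdot\det(\bN_{11}-\bN_{12}\bN_{22}^{-1}\bN_{21}).
\end{equation}
For a square matrix $\bN$ of order $q$, multilinearity gives
\begin{equation}\label{eq:expand}
\det(\bN+\diag(a_1,\dots,a_q))=\sum_{T\subset[q]}\det\bN_{T,T}\prod_{i\notin T}a_i .
\end{equation}

\subsection{Stability}

Let $\mathbb H$ be the open upper half-plane. We call $h\in\mathbb C[z_1,\dots,z_q]$ \emph{stable} if it has no zero in $\mathbb H^q$ or is identically zero. A nonzero stable polynomial in $\R[x]$ is real-rooted, since nonreal roots come in conjugate pairs. By Hurwitz's theorem, a coefficientwise limit of stable polynomials of bounded degree is stable. The next lemma is standard (see \cite[Lemma 2.4]{Wag}), and we recall its proof.

\begin{lemma}\label{lem:coef}
Let $q\ge2$. If $h=\sum_{j=0}^Nh_j(z_1,\dots,z_{q-1})z_q^j$ is stable, then every $h_j$ is stable.
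\end{lemma}

\begin{proof}
As $j!\,h_j=\partial_{z_q}^jh|_{z_q=0}$, it suffices to show that setting $z_q=0$ and applying $\partial_{z_q}$ preserve stability. For the first, put $z_q=\mathrm i\varepsilon$ and let $\varepsilon\downarrow0$. For the second, we may assume $N\ge1$ and $h_N\not\equiv0$. Then $h_N=\lim_{\tau\to+\infty}(\mathrm i\tau)^{-N}h|_{z_q=\mathrm i\tau}$ has no zero in $\mathbb H^{q-1}$. So for fixed $z_1,\dots,z_{q-1}\in\mathbb H$, the polynomial $h$ is nonconstant in $z_q$, with all roots in the convex set $\mathbb C\setminus\mathbb H$. By the Gauss--Lucas theorem, the roots of its derivative lie there too.
\end{proof}

\section{Paths of real-rooted polynomials}

The following lemma controls the roots and the degree at the same time.

\begin{lemma}\label{lem:path}
Let $\theta>0$. Let $f_s$, $0\le s\le1$, be real-rooted polynomials of degree at most $d$ whose coefficients are nonnegative and continuous in $s$. Assume that $f_s(-\theta)\ne0$ for all $s$. If $f_0$ has degree $d$ and all its roots lie in $[-\theta,0]$, then the same is true of $f_1$.
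\end{lemma}

\begin{proof}
Put
\[
\mathcal K:=\Big\{c\prod_{i=1}^d(x+r_i):\ c\ge0,\ r\in[0,\theta]^d\Big\},
\qquad J:=\{s\in[0,1]:f_s\in\mathcal K\}.
\]
In a convergent sequence from $\mathcal K$, the numbers $c$ converge because they are the coefficients of $x^d$, and the vectors $r$ converge along a subsequence. Hence $\mathcal K$ is closed, and so is $J$.

Let $s\in J$. Since $f_s(-\theta)\ne0$, we have $c>0$ and all $r_i<\theta$. For $s'$ near $s$, the polynomial $f_{s'}$ therefore has degree $d$, and by continuity its roots have real part greater than $-\theta$. These roots are real by assumption, and none is positive because the coefficients are nonnegative. Thus $s'\in J$, so $J$ is open in $[0,1]$.

Since $0\in J$, we get $J=[0,1]$. So $f_1$ is a nonzero element of $\mathcal K$, as claimed.
\end{proof}

\section{Properties of the expected polynomials}\label{sec:expected}

This section supplies the two properties required by Lemma \ref{lem:path}: nonnegative coefficients and real roots.

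\begin{prop}\label{prop:schur}
Let $(S,W)$ be a $k$-pair. If $\bU_{S,W}$ is invertible, then
\begin{equation}\label{eq:p}
p_{S,W}(x)=(\det\bU_{S,W})^2\det(x\bI_d+\bE_{S,W}^T\bE_{S,W}).
\end{equation}
In all cases, $p_{S,W}$ has degree at most $d$ and nonnegative coefficients, and its coefficient of $x^d$ is $(\det\bU_{S,W})^2$.
\end{prop}

\begin{proof}
Suppose that $\bU_{S,W}$ is invertible. The central $2k\times2k$ block of $\bM^{S,W}(x)$ has determinant $(-1)^k(\det\bU_{S,W})^2$. Its Schur complement is
\[
\begin{pmatrix}\bI_n&\bE_{S,W}\\ \bE_{S,W}^T&-x\bI_d\end{pmatrix},
\]
which has determinant $(-1)^d\det(x\bI_d+\bE_{S,W}^T\bE_{S,W})$. So \eqref{eq:schur} gives \eqref{eq:p}. The other assertions follow in this case because $\bE_{S,W}^T\bE_{S,W}$ is positive semidefinite. They extend to singular $\bU_{S,W}$ on replacing it by $\bU_{S,W}+\varepsilon\bI_k$ and letting $\varepsilon\to0$.
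\end{proof}

Let $m=n_R+d_C$. For $w=(u,v)\in[0,1]^{n_R}\times[0,1]^{d_C}=[0,1]^m$, define
\[
\pi_w(S,W):=\prod_{i\in S}u_i\prod_{i\notin S}(1-u_i)\prod_{j\in W}v_j\prod_{j\notin W}(1-v_j),
\qquad
F_w(x):=\sum_{k\text{-pairs }(S,W)}\pi_w(S,W)\,p_{S,W}(x).
\]
By Proposition \ref{prop:schur}, $F_w$ has degree at most $d$ and nonnegative coefficients.

\begin{prop}\label{prop:real}
For every $w\in[0,1]^m$, the polynomial $F_w$ is real-rooted or identically zero.
\end{prop}

\begin{proof}
Write $\bM(x)=\bM^{[n_R],[d_C]}(x)$ and $\bD=\diag(\bI_n,w_1,\dots,w_m,\bI_d)$, and let
\[
h_w(x,y,z):=\det\Big(\bD\bM(x)-(\bI-\bD)\diag(\bO_n,\,z\bI_{n_R},\,y\bI_{d_C},\,\bO_d)\Big).
\]
By \eqref{eq:expand},
\begin{equation}\label{eq:h}
h_w(x,y,z)=\sum_{S\subset[n_R],\,W\subset[d_C]}\pi_w(S,W)\,(-y)^{d_C-|W|}(-z)^{n_R-|S|}\det\bM^{S,W}(x).
\end{equation}
So the coefficient of $y^{d_C-k}z^{n_R-k}$ in $h_w$ is $(-1)^{m+d-k}F_w(x)$. By Lemma \ref{lem:coef}, applied twice, it suffices to show that $h_w$ is stable. By Hurwitz's theorem we may assume $w\in(0,1)^m$.

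Let $x,y,z\in\mathbb H$. Factoring out $\bD$ gives $h_w(x,y,z)=\det\bD\cdot\det(\bM(0)-\boldsymbol\Delta)$, where $\boldsymbol\Delta$ is diagonal. Its first $n$ diagonal entries are zero. The others are $z(1-u_i)/u_i$, $y(1-v_j)/v_j$ and $x$, which all lie in $\mathbb H$. Suppose that $(\bM(0)-\boldsymbol\Delta)\xi=0$. Since $\bM(0)$ is real symmetric, $\xi^*\boldsymbol\Delta\xi=\xi^*\bM(0)\xi$ is real, so the last $m+d$ coordinates of $\xi$ vanish. The first $n$ equations then read $\xi_1=\dots=\xi_n=0$. Hence $\xi=0$, and $h_w(x,y,z)\ne0$.
\end{proof}

\section{Generalized CUR matrix decompositions: Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
At the center $w^0=(\frac12,\dots,\frac12)$ of the cube we have $F_{w^0}=2^{-m}P_k$. The coefficient of $x^d$ in $P_k$ is $\sum(\det\bU_{S,W})^2$, which is positive because $k\le\rank\bU$. By Propositions \ref{prop:schur} and \ref{prop:real}, $P_k$ has degree $d$, and its roots are real and lie in $[-\rho,0]$.

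Fix $\theta>\rho$ and put $\varphi(w):=(-1)^dF_w(-\theta)$. Then $\varphi(w^0)>0$, and $\varphi$ is affine in each coordinate. For $i=1,\dots,m$ in turn, slide $w_i$ from $\frac12$ to $0$ or to $1$, in a direction in which $\varphi$ does not decrease. This gives a continuous path from $w^0$ to a vertex $w^1$ of the cube, along which $\varphi>0$.

The polynomials $F_w$ on this path do not vanish at $-\theta$, have nonnegative coefficients, and are real-rooted by Proposition \ref{prop:real}. By Lemma \ref{lem:path}, $F_{w^1}$ has degree $d$ and all its roots lie in $[-\theta,0]$.

The distribution $\pi_{w^1}$ is concentrated on one pair $(S,W)$. Since $F_{w^1}\not\equiv0$, this is a $k$-pair and $F_{w^1}=p_{S,W}$. Since the degree is $d$, Proposition \ref{prop:schur} shows that $\bU_{S,W}$ is invertible and that
\[
\|\bE_{S,W}\|_2^2=-\minroot p_{S,W}\le\theta .
\]
There are finitely many $k$-pairs, so one of them occurs for a sequence $\theta\downarrow\rho=-\minroot P_k$. That pair satisfies both inequalities of the theorem.
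\end{proof}

\section{The algorithm and the explicit bounds: Proof of Corollaries \ref{cor:alg}--\ref{cor:row}}\label{sec:explicit}

\subsection{Proof of Corollary \ref{cor:alg}}

\begin{proof}
Start at $w^0$ and, for $i=1,\dots,m$, give $w_i$ the value in $\{0,1\}$ that maximizes $\varphi$. By the preceding proof, the final vertex is a pair with the required properties. This takes $2m$ evaluations of $\varphi$. By \eqref{eq:h}, $\varphi(w)$ is, up to a known sign, a coefficient of $h_w(-\theta,y,z)$. This polynomial has degree at most $d_C$ in $y$ and at most $n_R$ in $z$. It can therefore be interpolated from $(n_R+1)(d_C+1)$ determinants of order $n+d+m$, whose computation dominates the cost.
\end{proof}

A suitable $\theta$ is easy to find. The same interpolation at $w^0$, for $d+1$ values of $x$, gives $P_k$. Since $P_k$ is real-rooted, $\theta>\rho$ holds exactly when all $d+1$ coefficients of $(-1)^dP_k(-x-\theta)$ are positive. With the upper bound $\sigma$ of Lemma \ref{lem:two} below, bisection finds $\theta\in(\rho,\rho+\varepsilon]$ in $O(\log(2+\sigma/\varepsilon))$ such tests.

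\subsection{Proof of Corollaries \ref{cor:classical} and \ref{cor:row}}

\begin{lemma}\label{lem:two}
Write $P_k(x)=a_0x^d+a_1x^{d-1}+\cdots$ and $\sigma=a_1/a_0$. Then, summing over $k$-pairs,
\begin{equation}\label{eq:two}
a_0=\sum_{(S,W)}(\det\bU_{S,W})^2,\qquad
a_1=\sum_{(S,W)}\ \sum_{i\in[n],\,j\in[d]}
\left(\det\begin{pmatrix}\bU_{S,W}&\bR_{S,\{j\}}\\ \bC_{\{i\},W}&\bA(i,j)\end{pmatrix}\right)^2 .
\end{equation}
Moreover, $\rho\le\sigma$, and some $k$-pair with $\bU_{S,W}$ invertible satisfies $\|\bE_{S,W}\|_F^2\le\sigma$.
\end{lemma}

\begin{proof}
The formula for $a_0$ follows from Proposition \ref{prop:schur}. If $\bU_{S,W}$ is invertible, the bordered determinant in \eqref{eq:two} equals $\det\bU_{S,W}\cdot\bE_{S,W}(i,j)$. The inner sum is then $(\det\bU_{S,W})^2\|\bE_{S,W}\|_F^2$, which by \eqref{eq:p} is the coefficient of $x^{d-1}$ in $p_{S,W}$. By continuity, the inner sum equals this coefficient for singular $\bU_{S,W}$ too.

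The roots of $P_k(-x)$ are nonnegative with sum $\sigma$, so $\rho\le\sigma$. Finally, dropping the singular pairs from $a_1$ shows that the average of $\|\bE_{S,W}\|_F^2$ with weights $(\det\bU_{S,W})^2/a_0$ is at most $\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:classical}]
The bordered determinant in \eqref{eq:two} vanishes if $i\in S$ or $j\in W$. Otherwise it is, up to sign, a minor of $\bA$ of order $k+1$, and each such minor occurs $(k+1)^2$ times. By the Cauchy--Binet formula, $\sigma=(k+1)^2e_{k+1}/e_k$, where $e_j$ is the $j$-th elementary symmetric function of $\lambda_1,\dots,\lambda_t$. Now \eqref{eq:classical1} follows from $\rho\le\sigma$ and
\[
(t-k)e_k=\sum_{T\subset[t],\,|T|=k+1}\Big(\prod_{i\in T}\lambda_i\Big)\sum_{i\in T}\lambda_i^{-1}
\ \ge\ e_{k+1}\sum_{i=1}^{k+1}\lambda_i^{-1}.
\]
For \eqref{eq:classical2}, put $b=\frac1k\sum_{i=1}^k\lambda_i^{-1}$ and $\beta=\lambda_{k+1}^{-1}$. Then $1<b<\beta$, so $0<1-\alpha_k=\frac{b-1}{\beta-1}\le\frac b\beta<1$. Hence
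\[
\sum_{i=1}^{k+1}\lambda_i^{-1}\ge(k+1)b\ge(k+1)(1-\alpha_k)\beta,
\]
which gives the first inequality. The second holds because $k+1\le t$ and $(1-\sqrt{\alpha_k})^2\le1-\alpha_k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:row}]
Take $\bU=\bC$ and $\bR=\bA$, so that $W=[k]$ and $a_0=\det(\bC^T\bC)$. For fixed $j$, each minor of order $k+1$ of $\bN_j=(\bC,\ \bA_{:,\{j\}})$ occurs $k+1$ times in \eqref{eq:two}, and the terms with $i\in S$ vanish. By the Cauchy--Binet formula and \eqref{eq:schur},
\[
a_1=(k+1)\sum_{j=1}^d\det(\bN_j^T\bN_j)=(k+1)\det(\bC^T\bC)\,\|\bB\|_F^2.
\]
Lemma \ref{lem:two} gives $S$ with $\bC_{S,:}$ invertible whose residual $\bE$ satisfies $\|\bE\|_F^2\le(k+1)\|\bB\|_F^2$. The columns of $\bG=\bE-\bB$ lie in the range of $\bC$, and $\bB^T\bC=\bO$. So $\bE^T\bE=\bB^T\bB+\bG^T\bG$. Taking traces gives $\|\bG\|_F^2\le k\|\bB\|_F^2$. Therefore
\[
\|\bE\|_2^2\le\|\bB\|_2^2+\|\bG\|_F^2\le\|\bB\|_2^2+k\|\bB\|_F^2\le(1+kr)\|\bB\|_2^2. \qedhere
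\]
\end{proof}

\end{document}
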